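\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{{\bf I}}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}

\title{THE SAMPLE SIZE THRESHOLD FOR\\ DISCOVERING A PLANTED MOTIF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown word, the motif, is copied with errors into unknown positions of some random sequences.
We ask how many sequences are needed to detect and recover it.
The usual answer is a count of the spurious motifs that arise by chance.
We determine the threshold for arbitrary procedures, with its exact constant,
in the two mutation models of Pevzner and Sze and in weight matrix models.
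There are three domains.
For strong motifs planted in every sequence, a fixed number of sequences is enough, and we identify this number.
For critical and for subtle motifs,
the threshold is the logarithm of the number of candidate motifs divided by an explicit compound Poisson divergence.
Below it no test has asymptotic power, and no estimator aligns with the motif better than chance.
Above it a sum of mixture scores detects the motif and recovers almost all of it,
and for subtle motifs the recovery is typically exact.
The count of spurious motifs overstates the sample size by a constant factor in the classical benchmark regime,
and by an exponential factor for longer sequences.
\end{abstract}

\section{Introduction}

Suppose that we are given $N$ random sequences over a finite alphabet.
A word of length $k$, the motif, may have been copied with errors into some of them,
at most once in each sequence and at an unknown position.
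We would like to decide whether this has happened and, if so, to name the motif.
This is the standard abstraction of the search for transcription factor binding sites in DNA.
Its most basic statistical question is how large $N$ has to be.

Lawrence et al.\ \cite{LAB93} and Bailey and Elkan \cite{BE95} describe the motif by a weight matrix,
which they fit by Gibbs sampling and by the EM algorithm.
Their methods are widely used, but come with no guarantee on the sample size.

Pevzner and Sze \cite{PS00} formulate the planted motif problem,
in which each copy has either exactly $d$ mutations or a binomial number of them.
Their challenge instance,
with $k=15$, $d=4$ and twenty sequences of length 600,
has become a benchmark for algorithms.

Buhler and Tompa \cite{BT02} ask which instances can be solved at all.
They approximate the expected number of spurious words that occur within distance $d$ in every sequence,
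and the point at which this number crosses one is the customary limit of solvability.
Keich and Pevzner \cite{KP02} define a twilight zone by comparing the score of the planted motif with the scores of random ones,
and Zia and Moses \cite{ZM12} bound the strength of false positives by large deviations.
Mehta, Schwab and Sengupta \cite{MSS11} give a criterion based on Fisher information,
and Fu and Fu \cite{FF10} give sufficient conditions for fast algorithms.
These results concern particular scores or algorithms, or are approximations.
To our knowledge matching upper and lower bounds on $N$ have not been obtained.

There are related developments in other models.
Arratia and Waterman \cite{AW85} and Dembo, Karlin and Zeitouni \cite{DKZ94} find critical phenomena for the best local match between random sequences.
Romanov, Bendory and Ordentlich \cite{RBO21} consider a Gaussian template observed under cyclic shifts.
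They find the sample complexity when the shifts can be located, and lower bounds when they cannot.
All-or-nothing transitions are established for sparse regression in \cite{RXZ19} and for sparse tensors in \cite{NZ20}.

In this paper we find the sample size threshold of the planted motif problem, with its exact constant.
In Section 2 we define the threshold $N_*$,
and show that with fewer sequences neither detection nor partial recovery is possible.
In Section 3 we show that with more sequences a sum of mixture scores accomplishes both.
In Section 4 we compare $N_*$ with the criterion of Buhler and Tompa.
In Section 5 we treat strong motifs, for which a bounded number of sequences is enough.
Theorems \ref{thm1}--\ref{thm3} are proved in Sections 6--8.

\section{Sample size lower bound}

Let $X_1,\ldots,X_N$ be sequences of length $L+k-1$ over an alphabet $\cA$ of size $q\geq 2$.
For $1\leq j\leq L$, window $j$ consists of the letters in positions $j,\ldots,j+k-1$.
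Under $P_0$ all letters are i.i.d.\ with a positive distribution $\pi$.

A motif is a word $m$ in a set $\cM\subset\cC^k$, with $\cC$ finite,
and its copies have a distribution $\omega_m$ on $\cA^k$.
Under $P_m$ the sequences are first generated as under $P_0$.
Then independently in each sequence, with probability $p\in(0,1]$,
a uniformly chosen window is overwritten by a draw from $\omega_m$.
We consider three models, the first two from \cite{PS00}.

\begin{itemize}
\item[FM.] Here $\cC=\cA$, $\cM=\cA^k$ and $\pi$ is uniform.
The law $\omega_m$ is uniform on the words at Hamming distance $d$ from $m$,
where $d/k\to\delta\in(0,1-\frac1q)$.

\item[VM.] The same, except that $\omega_m=\theta_{m_1}\times\cdots\times\theta_{m_k}$,
with $\theta_z(z)=1-\delta$ and $\theta_z(x)=\delta/(q-1)$ for $x\neq z$.

\item[WM.] Here $\pi$ is arbitrary and $\omega_m=\theta_{m_1}\times\cdots\times\theta_{m_k}$,
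where $\theta_z$, $z\in\cC$, are at least two fixed positive distributions, different from one another and from $\pi$.
The set $\cM$ consists of all words with a given composition, in which the proportion of $z$ tends to $\nu_z>0$.
\end{itemize}
In FM and VM we let $\nu$ be uniform, and in FM we define $\theta_z$ as in VM. Let
$$I=\sum_z\nu_z\sum_x\theta_z(x)\log\frac{\theta_z(x)}{\pi(x)},\qquad H=-\sum_z\nu_z\log\nu_z .$$
Thus $I$ is the information per letter of a copy, and $\log|\cM|\sim kH$.
Limits are taken as $k\to\infty$, with $N$, $L$ and $p$ depending on $k$, under the conditions
\begin{equation}\label{zeta}
L\geq k^2,\qquad k^{-1}\log(L/p)\to\zeta\in(0,\infty).
\end{equation}
We call the motif strong if $\zeta<I$, critical if $\zeta=I$ and subtle if $\zeta>I$.

The likelihood ratio of one sequence is
\begin{equation}\label{Lam}
\Lambda_m=1-p+\sum_{j=1}^Lu_j(m),\qquad
u_j(m)=\frac pL\cdot\frac{\omega_m(\mbox{window }j)}{\pi^k(\mbox{window }j)} .
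\end{equation}
Let $U$ have the law of $u_j(m)$ under $P_0$,
and let $V$ have its law when window $j$ is drawn from $\omega_m$.
Neither law depends on $m\in\cM$, and
\begin{equation}\label{bias}
LE[Uf(U)]=pEf(V).
\end{equation}
Let $\Lambda^*$ be $1-p$ plus the sum of a Poisson$(L)$ number of independent copies of $U$. Define
\begin{equation}\label{Nstar}
D=E(\Lambda^*\log\Lambda^*),\qquad N_*=\frac{\log|\cM|}{D}.
\end{equation}
Let $M$ be uniform on $\cM$, and let $\bar P=|\cM|^{-1}\sum_mP_m$.

\begin{thm}\label{thm1}
Let $\zeta\geq I$ and $\limsup N/N_*<1$.

{\rm (a)} The total variation distance between $\bar P$ and $P_0$ tends to zero.

{\rm (b)} For every estimator $\wht m\in\cC^k$ and every $\xi>0$, when the data are drawn from $P_M$,
$$P\Big\{\max_{|s|<k}\ \sum_{a:\,1\leq a,\,a+s\leq k}(\ind_{\{\wht m_a=M_{a+s}\}}-\nu_{\wht m_a})\geq\xi k\Big\}\to0 .$$
\end{thm}

By (a), the two error probabilities of any test add up to $1-o(1)$ or more.
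By (b), no alignment of any estimate with the motif has more than $o(k)$ matches in excess of chance.

We next evaluate $N_*$. Let $\phi(x)=x\log x-x+1$. Let $\kappa(\alpha)=\alpha I$ in FM, and
$$\kappa(\alpha)=\sum_z\nu_z\log\sum_x\theta_z(x)^{1+\alpha}\pi(x)^{-\alpha}\quad\mbox{in VM and WM}.$$
In FM the expected number of background windows at distance $d$ from a given word is
$$\lambda=L{k\choose d}(q-1)^dq^{-k}.$$

\begin{prop}\label{prop1}
Let $\zeta\geq I$.

{\rm (a)} $N_*=p^{-1}e^{k\rho+o(k)}$, where $\rho=\max_{0\leq\alpha\leq1}[\alpha\zeta-\kappa(\alpha)]$.

{\rm (b)} In {\rm FM}, $D=E\phi(1-p+pK/\lambda)$ with $K\sim{\rm Poisson}(\lambda)$. In particular
\begin{equation}\label{FM}
N_*=\frac{k\log q}{E\log[(1+K)/\lambda]}\ \mbox{ if }p=1,\qquad
N_*\sim\frac{2\lambda k\log q}{p^2}\ \mbox{ if }\lambda/p\to\infty .
\end{equation}
\end{prop}

The exponent $\rho$ is of the kind found in sparse mixture detection, see \cite{Ing97,DJ04,CW14}.
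It vanishes for critical motifs.
For subtle motifs it equals $\zeta-I$ in FM, and is strictly smaller in VM.
A random number of mutations thus reduces the sample size by a power of $L/p$,
because the occasional copy with few mutations carries most of the information.

\section{Optimal detection and recovery using mixture scores}

We score each candidate motif by its log likelihood ratio
$$S(m)=\sum_{n=1}^N\log\Lambda_m(X_n),$$
let $\wht m$ be any maximizer of $S$ over $\cM$, and reject $P_0$ when
\begin{equation}\label{test}
S(\wht m)\geq\log|\cM|+\log k .
\end{equation}
This is the likelihood of the model with zero or one occurrence per sequence in \cite{BE95}.
Sums of mixture scores are used for change-point detection by Xie and Siegmund \cite{XS13} and Chan \cite{Cha17}.
As in \cite{Cha17}, a change of measure and Bonferroni's inequality calibrate the test:
since $E_0e^{S(m)}=1$, the Type I error probability of (\ref{test}) is at most $1/k$.

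To measure the error of $\wht m$ we allow for shifts. Let
$$\Delta_s(m,m')=k-\#\{a:1\leq a,\,a+s\leq k,\ m_{a+s}=m'_a\},\qquad\Delta(m,m')=\min_s\Delta_s(m,m').$$

\begin{thm}\label{thm2}
Let $\zeta\geq I$ and $1<\liminf N/N_*\leq\limsup N/N_*<\infty$.

{\rm (a)} The power of {\rm (\ref{test})} tends to one, uniformly over $m\in\cM$.

{\rm (b)} For every $\eta>0$, $P_m\{\Delta(m,\wht m)\geq\eta k\}\to0$ uniformly over $m\in\cM$.

{\rm (c)} Suppose that $\zeta>I$, or that the model is {\rm FM} and $\liminf\lambda/p>0$.
Then $P_m\{\wht m=m\}\to1$, uniformly over all but an exponentially small fraction of the motifs $m\in\cM$.
\end{thm}

{\sc Remarks}.
1. The upper limit on $N$ is no restriction, as surplus sequences can be discarded.
Theorems \ref{thm1} and \ref{thm2} therefore show that $N_*$ is the threshold for detection and for almost exact recovery,
in both the minimax and the average sense.
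Under the conditions of (c) it is also the threshold for exact recovery of a random motif.
We do not determine the exact recovery threshold for the remaining critical motifs.

2. There are $(L/p)^{H/\zeta+o(1)}$ candidates,
so exhaustive maximization takes time polynomial in $N$ and $L/p$.

3. Suppose that $p$ and the mutation parameters are known only to lie in a list of size $e^{o(k)}$.
We may then maximize over the list as well, and add the logarithm of its size to the threshold in (\ref{test}).
The level and part (a) are unaffected.

\medskip
The formula (\ref{Nstar}) has a simple reading.
Each sequence contributes $D$ to the score of the true motif,
and the search over candidates costs $\log|\cM|$.
Two things have to be proved.
The first is that overlaps between windows change the contribution by at most $o(D)$ for a typical motif,
although $D$ may be exponentially small.
The second is that nothing is gained by searching for only a part of the motif.

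\section{Numerical comparison}

Consider FM with $p=1$, and let $b$ be the probability that a random word is within distance $d$ of a given word.
The count of spurious motifs in \cite{BT02} is $q^k[1-(1-b)^L]^N$. It equals one at
$$N_{\rm BT}=\frac{k\log q}{-\log[1-(1-b)^L]} .$$
We have $Lb\geq\lambda$, and by Jensen's inequality
$$E\log\frac{1+K}\lambda>-\log E\frac\lambda{1+K}=-\log(1-e^{-\lambda}).$$
Hence $\liminf N_{\rm BT}/N_*>1$ when $\lambda$ has a positive finite limit, which is the regime of the usual benchmarks.
When $\lambda\to\infty$, (\ref{FM}) gives $N_{\rm BT}/N_*\geq[1+o(1)]e^\lambda/(2\lambda)$.
The count records only whether a word occurs in a sequence,
whereas the score $S$ also uses how often it occurs.

\begin{table}[t]
\centering
\begin{tabular}{cc|cc|cc}
$(k,d)$ & $L$ & $\lambda$ & $D$ & $N_*$ & $N_{\rm BT}$\\ \hline
(15,4) & 586 & 0.060 & 2.85 & 7.3 & 7.6\\
(9,2) & 592 & 0.732 & 0.75 & 16.6 & 20.8\\
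(11,3) & 590 & 0.627 & 0.85 & 17.9 & 22.3\\
(13,4) & 588 & 0.507 & 1.00 & 18.1 & 22.0\\
(15,5) & 586 & 0.398 & 1.18 & 17.7 & 21.1\\
(17,6) & 584 & 0.307 & 1.38 & 17.1 & 19.9\\ \hline
(15,4) & $10^4$ & 1.03 & 0.56 & 37 & 55\\
(15,4) & $10^5$ & 10.3 & 0.049 & 421 & $2.1\times10^6$
\end{tabular}
\caption{The two sample sizes for $q=4$ and $p=1$. Above the line the sequences have length 600.}
\end{table}

Table 1 evaluates both formulas.
The first row is the challenge of \cite{PS00}.
The next five are instances in which, by the count of \cite{BT02}, spurious motifs are to be expected with twenty sequences.
All five have $N_*<20$.
The entries are values of an asymptotic formula, and are not guarantees for these small $k$.

\section{Detectability with a fixed number of sequences}

A strong motif can be detected from boundedly many copies.
These do not determine the motif, and the cost of the search is then less than $\log|\cM|$.
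Let $Z$ have law $\nu$, and given $Z$ let $Y_1,Y_2,\ldots$ be i.i.d.\ with law $\theta_Z$.
Let $J_N$ be the Kullback--Leibler divergence of the law of $(Y_1,\ldots,Y_N)$ from $\pi^N$.
With ${\rm Ent}$ denoting Shannon entropy,
\begin{equation}\label{JN}
J_N=NI-H+{\rm Ent}(Z\,|\,Y_1,\ldots,Y_N).
\end{equation}

\begin{thm}\label{thm3}
Let $p=1$ and let $N$ be fixed.

{\rm (a)} If $J_N>N\zeta$, then there is a test with Type I error probability at most $1/k$
whose power tends to one uniformly over $m\in\cM$.

{\rm (b)} If $J_N<N\zeta$, then the total variation distance between $\bar P$ and $P_0$ tends to zero.
\end{thm}

{\sc Remarks}.
1. The ratio $J_N/N$ increases to $I$.
A fixed number of sequences therefore suffices precisely when the motif is strong.

2. In FM the count of spurious motifs tends to zero when $N(I-\zeta)>H$,
and grows exponentially under the reverse inequality.
The last term of (\ref{JN}) is positive,
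so there is a range in which the motif is detectable in the presence of exponentially many spurious ones.

\section{Proof of Theorem \ref{thm1}}

The following conventions are used here and in Section 7, where $\zeta\geq I$ throughout.

\begin{enumerate}
\item $P_0$ and $P_m$ refer to one sequence or to all $N$, according to the context.

\item $c$ and $C$ are positive constants that may change from line to line.
They may depend on fixed parameters such as $\eta$, but not on $k$ or on the motifs.
Inequalities are claimed for large $k$.

\item The scale on which we measure errors is
$$\sigma=LE[U\min(U,1)]=pE\min(V,1).$$
\end{enumerate}

We begin with two lemmas about $\sigma$ and $D$.

\begin{lem}\label{lem1}
{\rm (a)} $\sigma=pe^{-k\rho+o(k)}$. Consequently $e^{-Ck}\leq\sigma\leq1$ and $p^2/L\leq e^{-ck}\sigma$.

{\rm (b)} For each $\epsilon>0$ there is $\alpha\in(0,1]$ such that $pEV^\alpha\leq e^{\alpha\epsilon k}\sigma$.

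{\rm (c)} For each $\xi>0$, $\tau_\xi:=pP\{V>e^{\xi k}\}\leq e^{-ck}\sigma$.
\end{lem}

\begin{proof}
We have $k^{-1}\log EV^\alpha\to\kappa(\alpha)-\alpha\zeta$.
In FM, $V=p/\lambda$ is constant and the first claim of (a) is immediate.
In VM and WM let $\alpha_*$ attain $\rho$, and tilt the law of $V$ by $V^{\alpha_*}$.
Under the tilted law $\log V$ is a constant plus a sum of $k$ independent bounded terms,
so $k^{-1}\log V\to\kappa'(\alpha_*)-\zeta$ in probability.
Since $\kappa'(0)=I\leq\zeta$, this limit is zero if $\alpha_*<1$, and it is nonpositive if $\alpha_*=1$.
In both cases $V^{-\alpha_*}\min(V,1)$, which is at most one, equals $e^{o_p(k)}$ under the tilted law.
Hence $E\min(V,1)=e^{o(k)}EV^{\alpha_*}$, and the first claim follows.
The others follow from (\ref{zeta}), because $\kappa(\alpha)\geq\alpha I$ gives $\rho\leq\zeta-I$.

If $\zeta>I$ then the maximizing $\alpha$ is positive, and it satisfies (b).
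If $\zeta=I$ then $\rho=0$ and $\kappa(\alpha)-\alpha\zeta=O(\alpha^2)$, so a small $\alpha$ satisfies (b).
Part (c) follows from (b) with $\epsilon=\xi/2$ and Markov's inequality.
\end{proof}

For $x\geq0$,
\begin{equation}\label{phi}
\phi(x)=\int_0^\infty[e^{-tx}-e^{-t}+te^{-t}(x-1)]\,t^{-2}dt ,
\end{equation}
since both sides have second derivative $1/x$ and vanish to first order at $x=1$.
The integrand is nonnegative. As $E\Lambda^*=1$,
\begin{equation}\label{DG}
D=\int_0^\infty[G(t)-e^{-t}]\,t^{-2}dt,\qquad G(t):=Ee^{-t\Lambda^*}=e^{-t+\psi(t)},
\end{equation}
where $\psi(t)=LE(e^{-tU}-1+tU)$.
The ratio of $e^{-x}-1+x$ to $x\min(x,1)$ lies in $[e^{-1},1]$, so
\begin{equation}\label{psi}
\sigma/e\leq\psi(t)\leq t^2\sigma\quad\mbox{for }t\geq1 .
\end{equation}

\begin{lem}\label{lem2}
{\rm (a)} $c\sigma\leq D\leq\sigma+pE\log^+V$.

{\rm (b)} $G(k^2)\leq C\sigma$.

{\rm (c)} If $\sigma\to0$ then $D\sim LE\phi(1+U)$.
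\end{lem}

\begin{proof}
The lower bound in (a) follows from (\ref{psi}) by restricting (\ref{DG}) to $[1,2]$.
By (\ref{bias}) and the size-bias identity for Poisson sums,
$$D=(1-p)E\log\Lambda^*+pE\log(\Lambda^*+V),$$
with $V$ independent of $\Lambda^*$ and the first term absent if $p=1$.
Jensen's inequality gives $D\leq pE\log(1+V)$, and $\log(1+V)\leq\min(V,1)+\log^+V$.

Part (b) is trivial if $\sigma>\frac12$. Otherwise let $t=\min(k^2,\frac1{2\sigma})$.
As $G$ is nonincreasing, (\ref{psi}) and Lemma \ref{lem1}(a) give $G(k^2)\leq G(t)\leq e^{-t/2}\leq C\sigma$.

By (\ref{phi}), $LE\phi(1+U)=\int_0^\infty e^{-t}\psi(t)t^{-2}dt$.
Let $T=\sigma^{-1/3}$.
On $(0,T]$ we have $\psi\leq\sigma^{1/3}$, so the ratio of this integrand to that of (\ref{DG}) tends uniformly to one.
On $(T,\infty)$ both integrals are at most $G(T)\leq e^{1-T}=o(\sigma)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
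Since $V\leq e^{Ck}$, Lemma \ref{lem2}(a) gives $c\sigma\leq D\leq Ck\sigma$, and (a) follows from Lemma \ref{lem1}(a).
In FM, $\Lambda^*=1-p+pK/\lambda$.
The first formula in (\ref{FM}) follows from $E[Kf(K)]=\lambda Ef(K+1)$, and the second from Lemma \ref{lem2}(c).
\end{proof}

We now turn to overlapping windows.
Regard a motif placed in a window as a set of $k$ pairs (position, symbol).
Then $\Delta_s(m,m')$ is half the size of the symmetric difference between $m$ placed in window $j$ and $m'$ placed in window $j+s$.
In particular it satisfies the triangle inequality.

Call $m$ {\it $\eta$-aperiodic} if $\Delta_s(m,m)\geq\eta k$ for all $s\neq0$.
A word $m'$ with $\Delta(m,m')<\eta k$ is determined by $m$, a shift, fewer than $\eta k$ positions and the symbols there.
A word that is not $\eta$-aperiodic is likewise determined by a shift and fewer than $\eta k$ positions and symbols.
Hence for small $\eta$,
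\begin{equation}\label{count}
\#\{m':\Delta(m,m')<\eta k\}\leq e^{h(\eta)k},\qquad\#\{m\mbox{ not $\eta$-aperiodic}\}\leq e^{h(\eta)k},
\end{equation}
where $h(\eta)\to0$ as $\eta\to0$.

\begin{lem}\label{lem3}
Let $\eta>0$. There are $\alpha\in(0,1]$ and $c>0$ such that whenever $\Delta_s(m,m')\geq\eta k$,
the variables $u=u_j(m)$ and $u'=u_{j+s}(m')$ satisfy
\begin{eqnarray}
LE_0(uu')^{(1+\alpha)/2}&\leq&e^{-ck}\sigma,\label{dec1}\\
LE_0[\min(u,e^{ck})\,u']&\leq&e^{-ck}\sigma.\label{dec2}
\end{eqnarray}
\end{lem}

\begin{proof}
We first show that there is $c_0>0$ such that for all $\beta\in[1,2]$,
\begin{equation}\label{aff}
E_0(uu')^{\beta/2}\leq(k+1)e^{-c_0\Delta_s}EU^\beta,\qquad\Delta_s=\Delta_s(m,m').
\end{equation}

Case 1: VM and WM.
The variable $u^\beta/EU^\beta$ is the $P_0$-density of a product measure.
Its factors are $\pi$ outside window $j$, and are proportional to $\pi(\theta_z/\pi)^\beta$ inside.
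These $|\cC|+1$ distributions are distinct,
so their pairwise Hellinger affinities are at most some $e^{-c_0}<1$, uniformly in $\beta\in[1,2]$.
The product measures belonging to $u$ and $u'$ have different factors in at least $\Delta_s$ positions.
Their affinity is $E_0(uu')^{\beta/2}/EU^\beta$, and (\ref{aff}) follows.

Case 2: FM.
Let $f$ be the $P_0$-density of the product measure under which window $j$ is a VM copy of $m$ with mutation rate $d/k$.
Define $f'$ in the same way from $m'$ and window $j+s$.
On $\{u>0\}$, which has probability $\lambda/L$, the density $f$ is constant.
It is at least $L/[(k+1)\lambda]$ there, because $d$ is the mode of the Binomial$(k,d/k)$ law. As in Case 1,
$$P_0\{uu'>0\}\leq(k+1)(\lambda/L)E_0\sqrt{ff'}\leq(k+1)(\lambda/L)e^{-c_0\Delta_s}.$$
Multiplying by $(p/\lambda)^\beta$ gives (\ref{aff}).

Now take $\alpha$ from Lemma \ref{lem1}(b) with $\epsilon=c_0\eta/2$.
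As $LEU^{1+\alpha}=pEV^\alpha$, (\ref{aff}) gives (\ref{dec1}) with $c$ replaced by $c_1=c_0\eta/3$.
Let $\xi=c_1/2$ and $0<c\leq\xi$. Then
$$\min(u,e^{ck})\,u'\leq e^{ck}u'\ind_{\{u'>e^{\xi k}\}}+e^{\xi k}(uu')^{(1+\alpha)/2}.$$
The left-hand side of (\ref{dec2}) is therefore at most $e^{ck}\tau_\xi+e^{-c_1k/2}\sigma$.
By Lemma \ref{lem1}(c), (\ref{dec2}) holds for small $c$.
\end{proof}

Let $D_m=E_m\log\Lambda_m=E_0\phi(\Lambda_m)$.
The next lemma shows that $D$ is the information in one sequence for a typical motif,
and that asymptotically no motif has less.
The recursion in its proof is of the type used for Poisson approximation under local dependence, compare Janson \cite{Jan98}.

\begin{lem}\label{lem4}
Uniformly over $m\in\cM$, $D_m\geq[1-o(1)]D$.
For each $\eta>0$, uniformly over $\eta$-aperiodic $m\in\cM$, $D_m\leq[1+o(1)]D$.
\end{lem}

\begin{proof}
By (\ref{phi}), $D_m$ is given by the integral in (\ref{DG}) with $G$ replaced by $G_m(t)=E_0e^{-t\Lambda_m}$.
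Fix $0<t\leq k^2$ and let
$$y_j=1-e^{-tu_j(m)},\qquad a=E_0y_1\leq tp/L,\qquad w=\sum_{s=1}^{k-1}E_0y_1y_{1+s}.$$
Let $F_j=E_0\prod_{i\leq j}(1-y_i)$, with $F_j=1$ for $j\leq0$.
Then $G_m(t)=e^{-t(1-p)}F_L$ and $G(t)=e^{-t(1-p)-La}$.

We have $F_{j-1}-F_j=E_0[y_j\prod_{i<j}(1-y_i)]$.
The factors with $j-k<i<j$ have a product between $1-\sum_{j-k<i<j}y_i$ and $1$,
and windows at distance $k$ or more are independent. Hence
$$aF_{j-k}-wF_{j-2k}\leq F_{j-1}-F_j\leq aF_{j-k}.$$
Since $ka\to0$, the second inequality shows by induction that $F_j\geq(1-2a)F_{j-1}$.
It follows that $F_{j-1}\leq F_{j-k}\leq(1+Cka)F_{j-1}$ and $F_{j-2k}\leq2F_{j-1}$, so
$$1-a-Cka^2\leq F_j/F_{j-1}\leq1-a+2w.$$
Taking the product over $1\leq j\leq L$,
\begin{equation}\label{ratio}
\exp(-Ckt^2p^2/L)\leq G_m(t)/G(t)\leq\exp(2Lw).
\end{equation}

As $G\leq1$, the first inequality gives $G_m(t)\geq G(t)-Ckt^2p^2/L$.
The integrand of $D_m$ is nonnegative, so by Lemmas \ref{lem1}(a) and \ref{lem2}(b),
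$$D_m\geq D-Ck^3p^2/L-G(k^2)/k^2=D-o(\sigma).$$

If $m$ is $\eta$-aperiodic, then (\ref{dec1}) and $y_j\leq[tu_j(m)]^{(1+\alpha)/2}$ give $Lw\leq kt^{1+\alpha}e^{-ck}\sigma$,
which tends to zero.
By (\ref{ratio}), $G_m(t)\leq G(t)+4kt^{1+\alpha}e^{-ck}\sigma$ and $G_m(k^2)\leq2G(k^2)$. Therefore
$$D_m\leq D+4\alpha^{-1}k^{1+2\alpha}e^{-ck}\sigma+2G(k^2)/k^2=D+o(\sigma).$$
Since $\sigma\leq CD$, the lemma follows.
\end{proof}

For $\xi>0$ define the truncated likelihood ratio
$$\bar\Lambda_m=1-p+\sum_{j=1}^Lu_j(m)\ind_{\{u_j(m)\leq e^{\xi k}\}}.$$
By (\ref{bias}) and the independence of disjoint windows,
\begin{equation}\label{trunc}
E_0\bar\Lambda_m=1-\tau_\xi,\qquad{\rm Var}_0\,\bar\Lambda_m\leq2ke^{\xi k}\sigma .
\end{equation}

\begin{lem}\label{lem5}
Uniformly over $m\in\cM$, ${\rm Var}_m\,S(m)=o(k)ND_m$.
\end{lem}

\begin{proof}
It is enough to show that $E_0(\Lambda_m\log^2\Lambda_m)=o(k)D_m$.
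Fix $\xi>0$ and let $A=\{\Lambda_m>4e^{2\xi k}\}$.
Since $x\log^2x\leq C(1+\log^+x)\phi(x)$ for all $x\geq0$, with an absolute constant $C$,
the contribution of the complement of $A$ is at most $C(3+2\xi k)D_m$.

On $A$, either $\Lambda_m\leq2(\Lambda_m-\bar\Lambda_m)$, or $\bar\Lambda_m>\Lambda_m/2$.
In the second case $\bar\Lambda_m-E_0\bar\Lambda_m\geq\Lambda_m/4\geq e^{2\xi k}$,
and so $\Lambda_m\leq4e^{-2\xi k}(\bar\Lambda_m-E_0\bar\Lambda_m)^2$.
By (\ref{trunc}) and Lemma \ref{lem1}(c),
$$E_0(\Lambda_m\ind_A)\leq2\tau_\xi+8ke^{-\xi k}\sigma\leq e^{-ck}\sigma .$$
As $\Lambda_m\leq e^{Ck}$ and $\sigma\leq CD_m$, the contribution of $A$ is $o(D_m)$.
Since $\xi$ is arbitrary, the lemma follows.
\end{proof}

Let $R_m=e^{S(m)}$ and $\bar R_m=\prod_{n=1}^N\bar\Lambda_m(X_n)\leq R_m$.

\begin{lem}\label{lem6}
Let $N=O(N_*)$ and $\eta>0$. There is $\xi>0$ such that, uniformly over the motifs,
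$$E_0(R_m-\bar R_m)\to0,\qquad E_0(\bar R_mR_{m'})\leq1+o(1)\ \mbox{ if }\Delta(m,m')\geq\eta k .$$
\end{lem}

\begin{proof}
By Lemma \ref{lem2}(a), $N\sigma=O(k)$. Let $\xi$ be the constant $c$ of Lemma \ref{lem3}.
By (\ref{trunc}) and Lemma \ref{lem1}(c), $E_0(R_m-\bar R_m)\leq N\tau_\xi\to0$.
Only the pairs of overlapping windows, at most $2kL$ in number,
contribute to the covariance of $\bar\Lambda_m$ and $\Lambda_{m'}$.
By (\ref{dec2}), $E_0(\bar\Lambda_m\Lambda_{m'})\leq1+2ke^{-ck}\sigma$, and the $N$th power of this is $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use a truncated second moment argument, as in \cite{Ing97,RXZ19}.
Choose $\epsilon>0$ with $\limsup N/N_*<1-2\epsilon$,
then $\eta$ with $h(\eta)<\epsilon H/2$, and then $\xi$ as in Lemma \ref{lem6}. Let
$$\wtd R_m=\bar R_m\ind_{\{S(m)\leq(1-\epsilon)\log|\cM|\}}$$
if $m$ is $\eta$-aperiodic, and $\wtd R_m=0$ otherwise.
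By Lemmas \ref{lem4} and \ref{lem5} and Chebyshev's inequality,
$P_m\{S(m)\leq(1-\epsilon)\log|\cM|\}\to1$ uniformly over $\eta$-aperiodic $m$.
By Lemma \ref{lem6} and (\ref{count}), the average $\wtd R=|\cM|^{-1}\sum_m\wtd R_m$ satisfies $E_0\wtd R\to1$.

For all pairs, $E_0(\wtd R_m\wtd R_{m'})\leq|\cM|^{1-\epsilon}$. Hence by (\ref{count}),
\begin{equation}\label{near}
|\cM|^{-2}\sum_{\Delta(m,m')<\eta k}E_0(\wtd R_m\wtd R_{m'})\leq e^{h(\eta)k}|\cM|^{-\epsilon}\leq e^{-ck}.
\end{equation}
For the other pairs, $E_0(\wtd R_m\wtd R_{m'})\leq1+o(1)$ by Lemma \ref{lem6}.
Thus $E_0(\wtd R-1)^2\to0$.
Since $\wtd R\leq d\bar P/dP_0$ and $E_0\wtd R\to1$, we conclude that $E_0|d\bar P/dP_0-1|\to0$. This proves (a).

For (b), let $\xi$ now denote the constant in its statement.
Let $v(m)$ be the vector with coordinates $\ind_{\{m_a=z\}}-\nu_z$, for $1\leq a\leq k$ and $z\in\cC$, so that $\|v(m)\|^2\leq2k$.
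The sum in (b) is $\langle e_s,v(M)\rangle$, where $e_s$ depends on $\wht m$ and has $\|e_s\|^2\leq k$. Let
$$B_s=\{m:\langle e_s,v(m)\rangle\geq\xi k\},\qquad
\Pi=\{(m,m'):\langle v(m),v(m')\rangle>\xi^2k/2\}.$$
Let $r_m=\wtd R_m/|\cM|$, $r(B_s)=\sum_{m\in B_s}r_m$ and $W=\sum_{(m,m')\in\Pi}r_mr_{m'}$.
By the Cauchy--Schwarz inequality,
$$\xi^2k\,r(B_s)^2\leq\Big\|\sum_{m\in B_s}r_mv(m)\Big\|^2\leq\tfrac12\xi^2k\,r(B_s)^2+2kW,$$
so $r(B_s)\leq2\sqrt W/\xi$.

The uniform law on $\cM$ is at most $e^{o(k)}\nu^k$.
By Hoeffding's inequality $\Pi$ therefore contains a fraction at most $e^{-ck}$ of all pairs.
By Lemma \ref{lem6} and (\ref{near}), $E_0W\leq e^{-ck}$. Hence
$$P\{M\in\cup_sB_s\}\leq1-E_0\wtd R+\sum_{|s|<k}E_0r(B_s)\leq o(1)+4k\xi^{-1}\sqrt{E_0W}\to0 .\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Choose $\epsilon>0$ with $\liminf N/N_*>1+2\epsilon$.
By Lemmas \ref{lem4} and \ref{lem5} and Chebyshev's inequality, uniformly over $m\in\cM$,
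\begin{equation}\label{high}
P_m\{S(m)\geq(1+\epsilon)\log|\cM|\}\to1 .
\end{equation}
This proves (a). By Lemma \ref{lem6} and Markov's inequality,
\begin{eqnarray*}
&&P_m\{S(m')\geq(1+\epsilon)\log|\cM|\mbox{ for some }m'\mbox{ with }\Delta(m,m')\geq\eta k\}\\
&&\qquad\leq E_0(R_m-\bar R_m)+|\cM|^{-1-\epsilon}\sum_{m':\,\Delta(m,m')\geq\eta k}E_0(\bar R_mR_{m'})\to0 .
\end{eqnarray*}
Together with (\ref{high}) this proves (b).

For (c) we have to eliminate the candidates that are close to $m$. This takes two more lemmas.

\begin{lem}\label{lem7}
Under the conditions of Theorem {\rm \ref{thm2}(c)}, $D\leq C\sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem2}(a) it is enough to show that $E\log^+V\leq CE\min(V,1)$.
In FM this holds because $V=p/\lambda$ is bounded.

In VM and WM let $\alpha_k$ minimize $EV^\alpha$ over $[0,1]$.
As $\zeta>I$, $\alpha_k$ is bounded away from zero.
Let $Q$ be the law of $V$ tilted by $V^{\alpha_k}$.
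Under $Q$, $T=\log V$ is a constant plus a sum of $k$ independent bounded terms, with variance of order $k$.
Its mean is zero if $\alpha_k<1$, and nonpositive if $\alpha_k=1$.
By the Berry--Esseen theorem every interval of unit length has $Q$-probability at most $C/\sqrt k$, so
$$E_Q(T^+e^{-\alpha_kT})\leq C/\sqrt k .$$
The same theorem gives $Q\{|T|\leq C_0\}\geq c/\sqrt k$ for a large constant $C_0$ if $\alpha_k<1$,
and $Q\{T\leq0\}\geq\frac13$ if $\alpha_k=1$. In either case
$$E_Q[\min(e^T,1)e^{-\alpha_kT}]\geq c/\sqrt k .$$
Multiplying the two displays by $EV^{\alpha_k}$ completes the proof.
\end{proof}

\begin{lem}\label{lem8}
There is $c_*>0$ with the following property.
For each $\eta\in(0,\frac14)$ and all large $k$,
if $m\in\cM$ is $3\eta$-aperiodic and $m'\in\cM\setminus\{m\}$ has $\Delta(m,m')<\eta k$, then
$$1-E_0\sqrt{\Lambda_m\Lambda_{m'}}\geq c_*\sigma .$$
\end{lem}

\begin{proof}
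Choose $s$ with $\Delta_s(m,m')<\eta k$, so that $|s|<k$.
Write $u_j=u_j(m)$ and $u'_j=u_{j+s}(m')$, omitting below any term whose window does not exist.
For $k\leq j\leq L-k+1$ let
$$g_j=\frac{u_j-u'_j}{1+u_j+u'_j},\qquad f=\sum_{j=k}^{L-k+1}(g_j-E_0g_j).$$
Then $|g_j|\leq\min\{\max(u_j,u'_j),1\}$ and $E_0|g_j|\leq2p/L$. We shall check that
\begin{eqnarray}
LE_0[(u_j+u'_j)|g_j|]&\leq&4\sigma,\label{g1}\\
LE_0[(u_i+u'_i)|g_j|]&\leq&4e^{-ck}\sigma\quad\mbox{for }i\neq j,\label{g2}\\
LE_0[(u_j-u'_j)g_j]&\geq&c_1\sigma,\label{g3}
\end{eqnarray}
with $c_1>0$ not depending on $\eta$.

Inequality (\ref{g1}) follows from the bound on $|g_j|$ and the definition of $\sigma$.
For $i\neq j$, the triangle inequality shows that each of the two placed motifs with index $i$
is at distance at least $\eta k$ from each of the two with index $j$.
Hence (\ref{g2}) follows from (\ref{dec2}).
We check (\ref{g3}) in two cases.

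Case 1: VM and WM.
The two placed motifs differ at some position. Condition on the letters at all other positions.
Then $u_j=A\ell(x)$ and $u'_j=A'\ell'(x)$,
where $x$ is the remaining letter and $\ell,\ell'$ are two different functions among $1$ and $\theta_z/\pi$, $z\in\cC$.
These functions are positive, and no two of them are proportional.
The conditional mean of $(u_j-u'_j)^2$ is therefore at least $c(A+A')^2$.
So the conditional mean of $(u_j-u'_j)g_j$ is at least $c(A+A')^2/(1+A+A')$,
which is at least a constant times the conditional mean of $u_j\min(u_j,1)$.

Case 2: FM.
On $\{u_j>0,u'_j=0\}$ we have $(u_j-u'_j)g_j\geq\frac12u_j\min(u_j,1)$.
It is thus enough to bound $P_0\{u'_j=0\,|\,u_j>0\}$ from below.
Given $u_j>0$, window $j$ is a copy of $m$.
Let $T$ be the number of mismatches between window $j+s$ and $m'$, minus $d$.
The positions at which the two placed motifs agree cancel in $T$, and each motif has $\Delta_s\geq1$ other positions.
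At such a position, $m'$ is mismatched with probability at least $1-\frac1q$, and $m$ with probability $d/k$.
Hence $|T|\leq\Delta_s$ and $ET\geq(1-\frac1q-\frac dk)\Delta_s$, which gives $P\{T\neq0\}\geq1-\frac1q-\frac dk\geq c$.

We now compute moments of $f$.
The sum defining it has at least $L/2$ terms,
and $g_j$ is independent of $(u_i,u'_i)$ for all but at most $4k$ indices $i$.
By (\ref{g1})--(\ref{g3}), $|g_i|\leq u_i+u'_i$ and $p^2/L\leq e^{-ck}\sigma$,
\begin{equation}\label{mean}
E_0[(\Lambda_m-\Lambda_{m'})f]\geq c_1\sigma/3,\qquad E_0f^2\leq4\sigma+o(\sigma).
\end{equation}
Under $P_m$ let $X^0$ be the sequence before any window is overwritten.
Overwriting window $i$ changes at most $3k$ of the $g_j$.
Moreover, for any function $\varphi$ of the sequence,
the mean of $\varphi(X)$ on the event that window $i$ is overwritten is $E_0(u_i\varphi)$.
Split $f(X)-f(X^0)$ into $g_i(X)$, the other affected $g_j(X)$, and the affected $g_j(X^0)$.
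By (\ref{g1}), (\ref{g2}) and $g_j^2\leq|g_j|$,
$$E_m[f(X)-f(X^0)]^2\leq3(4\sigma+36k^2e^{-ck}\sigma+18k^2p^2/L)=12\sigma+o(\sigma).$$
Hence $E_mf^2\leq33\sigma$, and in the same way $E_{m'}f^2\leq33\sigma$.
By the Cauchy--Schwarz inequality and (\ref{mean}),
$$1-E_0\sqrt{\Lambda_m\Lambda_{m'}}\geq\frac14E_0\frac{(\Lambda_m-\Lambda_{m'})^2}{\Lambda_m+\Lambda_{m'}}
\geq\frac{\{E_0[(\Lambda_m-\Lambda_{m'})f]\}^2}{4(E_mf^2+E_{m'}f^2)}\geq\frac{c_1^2\sigma}{9\cdot264}.\qedhere$$
\end{proof}

We can now prove (c). By Lemma \ref{lem7} there is $c_2>0$ with $c_*N\sigma\geq c_2k$.
Choose $\eta$ with $h(\eta)<c_2$ and $h(3\eta)<H$.
By (\ref{count}), all but an exponentially small fraction of the motifs are $3\eta$-aperiodic.
For such $m$, and $m'\neq m$ with $\Delta(m,m')<\eta k$, Lemma \ref{lem8} gives
$$P_m\{S(m')\geq S(m)\}\leq\big(E_0\sqrt{\Lambda_m\Lambda_{m'}}\big)^N\leq e^{-c_2k}.$$
There are at most $e^{h(\eta)k}$ such $m'$, and all other candidates are excluded by (b). \hfill$\square$

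\section{Proof of Theorem \ref{thm3}}

For ${\bf j}=(j_1,\ldots,j_N)\in\{1,\ldots,L\}^N$ and $B\subset\{1,\ldots,N\}$ let
$$\Gamma_B({\bf j})=\prod_{a=1}^k\sum_z\nu_z\prod_{n\in B}\frac{\theta_z(X_{n,j_n+a-1})}{\pi(X_{n,j_n+a-1})},$$
and write $\Gamma$ for $\Gamma_{\{1,\ldots,N\}}$.
Let $\Omega^\circ$ be the law of an $N\times k$ array whose columns are i.i.d.\ copies of $(Y_1,\ldots,Y_N)$.
Then $\Gamma({\bf j})$ is the density of $\Omega^\circ$ with respect to the background law, evaluated on the windows ${\bf j}$,
and $\Gamma_B({\bf j})$ is the marginal density of the rows in $B$.

Let $\Omega$ be the law of $N$ independent copies of the random motif $M$,
and let $\ell({\bf j})$ be its density, evaluated in the same way. We have
\begin{equation}\label{dom}
\ell({\bf j})\leq e^{o(k)}\Gamma({\bf j}).
\end{equation}
Indeed $\Omega=\Omega^\circ$ in VM.
In the other two models $\Omega$ is obtained from $\Omega^\circ$ by conditioning on an event of probability $e^{-o(k)}$.
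The event is that the composition is the given one in WM, and that every copy has $d$ mutations in FM.

Under $\Omega^\circ$, $\log\Gamma_B$ is a sum of $k$ bounded i.i.d.\ variables with mean $J_{|B|}$.
Fix $\epsilon>0$. By Hoeffding's inequality and (\ref{dom}), at the planted windows ${\bf j}$ the event
$$A({\bf j})=\{|\log\Gamma_B({\bf j})-kJ_{|B|}|\leq\epsilon k\mbox{ for all nonempty }B\}$$
has probability tending to one when the motif is $M$.
Its probability is the same for every fixed $m\in\cM$.
This is seen by permuting columns in WM, and by relabelling the letters within each column in FM and VM.

(a) Reject $P_0$ when $\max_{\bf j}\Gamma({\bf j})\geq kL^N$.
Since $E_0\Gamma({\bf j})=1$, the Type I error probability is at most $1/k$.
For $\epsilon<J_N-N\zeta$ the test rejects on the event above, once $k$ is large.

(b) By Han's inequality \cite[Section 17.6]{CT06},
the entropy per variable ${\rm Ent}(Y_1,\ldots,Y_n)/n$ of an exchangeable sequence is nonincreasing.
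As $J_n=-{\rm Ent}(Y_1,\ldots,Y_n)-nE\log\pi(Y_1)$, the ratio $J_n/n$ is nondecreasing.
We may therefore choose $\epsilon$ with $J_n+2\epsilon<n\zeta$ for $1\leq n\leq N$.

Let $\wtd\ell({\bf j})=\ell({\bf j})\ind_{A({\bf j})}$ and $\wtd R=L^{-N}\sum_{\bf j}\wtd\ell({\bf j})$.
Then $\wtd R\leq d\bar P/dP_0$ and $E_0\wtd R\to1$.
Given ${\bf j}$ and ${\bf j}'$, let $B=\{n:|j_n-j'_n|<k\}$.
If $B$ is empty, then $E_0[\wtd\ell({\bf j})\wtd\ell({\bf j}')]\leq1$ by independence.
Otherwise we apply (\ref{dom}) and integrate out the windows $j_n$ with $n\notin B$,
which are involved in neither $\Gamma_B({\bf j})$ nor $\ell({\bf j}')$. This gives
$$E_0[\wtd\ell({\bf j})\wtd\ell({\bf j}')]\leq
e^{o(k)}E_0\big[\Gamma_B({\bf j})\ind_{\{\log\Gamma_B({\bf j})\leq k(J_{|B|}+\epsilon)\}}\ell({\bf j}')\big]
\leq e^{k(J_{|B|}+\epsilon)+o(k)}.$$
A given $B$ arises for a fraction at most $(2k/L)^{|B|}=e^{-k|B|\zeta+o(k)}$ of the pairs.
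Hence $E_0\wtd R^2\leq1+o(1)$, and (b) follows as in Theorem \ref{thm1}(a). \hfill$\square$

\end{document}
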